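# Kähler structures on all quantum flag manifolds of type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every quantum flag manifold of type A, full or partial, carries positive definite Kähler structures for all $0<q<1$, once the Kähler form is allowed to be non-central. These forms fill out the classical Kähler cone. They give the Kähler identities, the Hodge decomposition and the hard Lefschetz theorem for a de Rham complex of classical dimension.

## Introduction

Non-commutative Kähler structures were introduced by Ó Buachalla [OB]. Matassa [Ma] constructed them on the Heckenberger–Kolb calculi [HK04, HK06] of the quantum irreducible flag manifolds, for all but finitely many $q$. Their positivity was established for $q$ close to $1$, see [DOS].

Classically all flag manifolds are Kähler, and the irreducible ones form a small subfamily: in type A they are the Grassmannians. The natural problem is to go beyond this subfamily. Ó Buachalla and Somberg [OS] used Lusztig's root vectors to construct one half of a Dolbeault double complex in type A. Carotenuto, Ó Buachalla and Razzaq [COR] constructed the whole complex for the full flag manifold of $SU_3$. They found that it has *no* covariant Kähler structure, because none of its non-degenerate coinvariant 2-forms is central.

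We show that centrality is the only obstruction, and that Hodge theory does not need it. Thus by a Kähler form we mean a form satisfying the axioms of [OB] other than centrality.

**Theorem.** *Let $0<q<1$ and $\emptyset\ne J\subseteq\{1,\dots,N-1\}$. Let $\mathcal B_J$ be the quantized manifold of flags in $\mathbb C^N$ with dimensions in $J$.*

1. *There is a covariant differential $*$-calculus $\Omega_J$ over $\mathcal B_J$ of classical dimension, with a complex structure. Its closed coinvariant 2-forms have a basis $\{\kappa_j\}_{j\in J}$, pulled back from the Grassmannians.*
2. *The form $\sum_j t_j\kappa_j$ is a positive definite Kähler form whenever all $t_j>0$. It is degenerate if some $t_j=0$.*
3. *For each of these Kähler forms, the Kähler identities, the Hodge decomposition, the hard Lefschetz theorem and the Hodge–Riemann relations hold. The Hodge numbers are the classical ones.*
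4. *If $|J|\geq2$, no positive definite Kähler form on $\Omega_J$ is central.*

The main point is (2). Specializing at $q=1$, as in [Ma], only gives positivity on an interval of $q$ depending on the $t_j$. We use instead an identity for quantum traces (Lemma A.2). It shows that certain products of Lefschetz determinants cannot decrease when a suitable form is added to a Kähler form. We start from a metric with very small fibres on a Grassmann bundle and then enlarge the fibres. For Grassmannians, the same identity rules out exceptional values of $q$.

Our tangent vectors are those of [OS] and their adjoints, so for $N=3$ we recover the calculus of [COR]. The $\kappa_j$ are the forms of [Ma], up to scalars. The proof of the Kähler identities is Weil's, as adapted in [OB] and, for one-sided modules, in [OSR]. Transporting the Hodge–Riemann relations along a path of Lefschetz operators is a familiar method, see [dCM, EW]. We do not treat the other Lie types.

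Sections 1 and 2 contain preliminaries. Section 3 develops Kähler structures without centrality. Section 4 constructs the calculi, and Section 5 proves the theorem. The linear algebra is collected in Appendix A.

## 1. Notations and preliminaries

### 1.1. The quantum group

Fix $0<q<1$ and put $\nu=q-q^{-1}$. We use the $R$-matrix presentation of the Hopf $*$-algebra $U=U_q(\mathfrak{gl}_N)$, see [KS, Section 8.5]. It is generated by the entries of an upper triangular matrix $(\ell_{ab})$, their adjoints, and the inverses of $K_a:=\ell_{aa}=K_a^*$. We have $\Delta\ell_{ab}=\sum_c\ell_{ac}\otimes\ell_{cb}$ and
$$q^{\delta_{ac}}\ell_{ab}\ell_{cd}-q^{\delta_{bd}}\ell_{cd}\ell_{ab}=\nu\,([d<b]-[a<c])\,\ell_{cb}\ell_{ad},\tag{1.1}$$
$$q^{\delta_{bd}}\ell_{ab}\ell_{cd}^*-q^{\delta_{ac}}\ell_{cd}^*\ell_{ab}=\nu\delta_{ac}\sum_{e>a}\ell_{ed}^*\ell_{eb}-\nu\delta_{bd}\sum_{e<b}\ell_{ae}\ell_{ce}^*.\tag{1.2}$$
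Here a bracket equals $1$ if its condition holds and $0$ otherwise. On $\mathbb C^N$, the element $K_a$ acts as $1+(q-1)E_{aa}$, and $\ell_{ab}$ acts as $\nu E_{ba}$ for $a<b$. Let $U^0$ be the subalgebra generated by the $K_a^{\pm1}$. All finite-dimensional modules are of type 1.

Let $\mathcal A$ be the Hopf $*$-algebra of matrix coefficients, $u=(u_{ab})$ its fundamental unitary matrix and $h$ its faithful Haar state. The algebra $U$ acts on $\mathcal A$ by $x\triangleright f=f_{(1)}\langle x,f_{(2)}\rangle$.

### 1.2. Root vectors

A *root* is a symbol $\alpha=(a,b,\pm)$ with $a<b$. It has an interval $[a,b]$, a sign, and a *degree* $\deg\alpha=\sqrt{b-a}$. Degrees of monomials and tensors in the roots are defined additively. We set
$$Y_{ab}^+=\nu^{-1}K_a^{-1}\ell_{ab},\qquad Y_{ab}^-=(Y^+_{ab})^*.$$
These are quantum root vectors, and their ordered monomials give a PBW basis of $U$ over $U^0$. Writing $\ell^+_{ab}=\ell_{ab}$ and $\ell^-_{ab}=\ell_{ab}^*$, we have
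$$\Delta Y^\pm_{ab}=1\otimes Y^\pm_{ab}+\sum_{a<c\le b}Y^\pm_{ac}\otimes K_a^{-1}\ell^\pm_{cb}.\tag{1.3}$$
For $J\subseteq\{1,\dots,N-1\}$, let $R_J$ be the set of roots with $a\le j<b$ for some $j\in J$.

**Lemma 1.1.** *For $\alpha\neq\beta$ there is $c\in q^{\mathbb Z}$ such that $Y_\alpha Y_\beta-cY_\beta Y_\alpha$ is a $U^0$-combination of monomials of length at most two with the following properties.*

1. *Their degrees are smaller than $\deg\alpha+\deg\beta$.*
2. *For every $J$ and each sign, they have no more factors in $R_J$ of that sign than $Y_\alpha Y_\beta$ has.*
3. *The coefficients of those of length two are Laurent polynomials in $q$ and the $K_a$ which vanish at $q=1$.*

*Proof.* On the right of (1.2), both intervals are replaced by proper subintervals. Relation (1.1) is a $q$-commutation unless, up to exchanging the factors, $a<c\le b<d$. In that case the intervals are replaced by their union and their intersection, which lowers the degree by strict concavity of the square root. If one of the two roots is outside $R_J$, so is the intersection. If both are, so is the union. Property (3) comes from the factor $\nu$. ∎

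In particular the ordered monomials form a $U^0$-basis for *every* total order of the roots.

## 2. Quantum flag manifolds

### 2.1. Definition and Takeuchi's equivalence

The quantized Levi subalgebra $U_J$ is generated by $U^0$ and the $Y_\alpha$ with $\alpha\notin R_J$. The quantum flag manifold $\mathcal B=\mathcal B_J$ is the algebra of $U_J$-invariants in $\mathcal A$. We write $\mathcal B^+=\mathcal B\cap\ker\varepsilon$ and $|R_J|=2n$.

The *fibre* of a left-covariant left $\mathcal B$-module $\mathcal M$ is $\mathcal M/\mathcal B^+\mathcal M$. Taking fibres is an equivalence of categories [Ta, MS]. In particular a morphism is injective or surjective exactly when it is so on fibres. For a finite-dimensional $U_J$-module $W$, the fibre of $\operatorname{Hom}_{U_J}(W,\mathcal A)$ is $W^*$, via $\varphi\mapsto[\varphi]:=\varepsilon\circ\varphi$.

Let $M^\pm(E)$ be the generalized Verma modules induced from a $U_J$-module $E$ through the two opposite parabolic subalgebras. Applying the tensor identity twice gives
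$$M^+(E)\otimes M^-(E')\cong U\otimes_{U_J}(E\otimes E').\tag{2.1}$$

It follows that *$\mathcal B$ separates the points of $U\otimes_{U_J}\mathbb C$.* Indeed, take $E,E'$ one-dimensional of weights $\lambda,-\lambda$. A given non-zero element then survives in the quotient $V(\lambda)\otimes V(\lambda)^*$ when $\lambda$ is sufficiently dominant.

### 2.2. Projections

Let $p_j=E_{11}+\dots+E_{jj}$. The projection $P_j=up_ju^*$ has entries in $\mathcal B_{\{j\}}$, and $x\triangleright P_j=u\,x_{(1)}p_jS(x_{(2)})\,u^*$. Using (1.3) we get
$$Y^+_{ab}\triangleright P_j=q\,uE_{ba}u^*,\qquad Y^-_{ab}\triangleright P_j=-q^{1-2(b-j)}\,uE_{ab}u^*\tag{2.2}$$
if $a\le j<b$. Both expressions are zero otherwise.

## 3. Kähler structures without centrality

### 3.1. Definition

Let $\Omega$ be a covariant differential $*$-calculus over $\mathcal B$ with finite-dimensional fibre $V$. Then $V$ is a right $\Omega$-module, but in general not an algebra. We make two assumptions.

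**(C)** There is a covariant algebra bigrading $\Omega=\bigoplus_{0\le r,s\le n}\Omega^{r,s}$ with $(\Omega^{r,s})^*=\Omega^{s,r}$ and $\mathrm d=\partial+\bar\partial$.

**(O)** The module $\Omega^{2n}$ is freely generated by a real, central, coinvariant form $\mathrm{vol}$. There is no non-zero coinvariant $(2n-1)$-form.

Set $\int b\,\mathrm{vol}=h(b)$. The functional $\int\circ\,\mathrm d$ on $\Omega^{2n-1}$ is invariant, so it vanishes by (O). Since $\mathrm{vol}$ is central, we can define a pairing between complementary degrees of $V$ by
$$[\xi\eta^*]=Q([\xi],[\eta])\,[\mathrm{vol}].$$

**Definition 3.1.** Let $\omega$ be a real, closed, coinvariant $(1,1)$-form and put $L\xi=\xi\omega$. We call $\omega$ a *Kähler form* if $L^{n-k}:\Omega^k\to\Omega^{2n-k}$ is bijective for all $k<n$. It is *positive definite* if moreover
$$\mathrm i^{\,r-s}(-1)^{k(k-1)/2}\,Q(L^{n-k}v,v)>0$$
whenever $0\neq v\in V^{r,s}$, $k=r+s\le n$ and $L^{n-k+1}v=0$.

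The map $L$ is covariant and left $\mathcal B$-linear. Hence both conditions can be checked on $V$, where they are the conditions HL and HR of Appendix A.

### 3.2. Hodge theory

**Theorem 3.2.** *A positive definite Kähler form determines an inner product on $\Omega$ such that, with $\Lambda=L^\dagger$,*
$$[\Lambda,\partial]=\mathrm i\bar\partial^\dagger,\qquad[\Lambda,\bar\partial]=-\mathrm i\partial^\dagger,\qquad\Delta_{\mathrm d}=2\Delta_\partial=2\Delta_{\bar\partial}.$$
*Every cohomology class has a unique harmonic representative, and $H^k_{\mathrm d}\cong\bigoplus_{r+s=k}H^{r,s}_{\bar\partial}$. The hard Lefschetz theorem and the Hodge–Riemann relations hold in cohomology.*

*Proof.* The map $\xi\mapsto\xi_{(-1)}\otimes[\xi_{(0)}]$ embeds $\Omega$ in $\mathcal A\otimes V$ and intertwines $L$ with $1\otimes L$. By covariance,
$$\int\xi\eta^*=h(\xi_{(-1)}\eta_{(-1)}^*)\,Q([\xi_{(0)}],[\eta_{(0)}]).$$
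So $\Omega$ with this pairing satisfies HR. Since $\int\circ\,\mathrm d=0$, the operators $(\partial,\bar\partial)$ form an adjoint pair. We use the notation of Appendix A.

Declare the spaces $L^jP^{r,s}$ orthogonal. For $\xi$ primitive of degree $k$, put
$$\|L^j\xi\|^2=\frac{j!}{(n-k-j)!}H(\xi,\xi).$$
Then $\Lambda L^j\xi=j(n-k-j+1)L^{j-1}\xi$. Writing $\partial\xi=\partial^+\xi+L\partial^-\xi$, we find
$$[\Lambda,\partial]L^j\xi=-jL^{j-1}\partial^+\xi+(n-k-j+1)L^j\partial^-\xi.$$
On the other hand, Lemma A.1 gives
$$\bar\partial^\dagger L^j\xi=\mathrm ijL^{j-1}\partial^+\xi-\mathrm i(n-k-j+1)L^j\partial^-\xi.$$
This proves the first identity, and the second is proved in the same way.

It follows that $\partial$ anticommutes with $\bar\partial^\dagger$, and that $\Delta_\partial-\Delta_{\bar\partial}=\mathrm i[\Lambda,\partial\bar\partial+\bar\partial\partial]=0$. The Laplacian also commutes with $L$ and $\Lambda$. All these operators preserve the isotypic components of $\Omega$, which are finite-dimensional. The remaining claims follow by finite-dimensional Hodge theory, since the harmonic forms are a bigraded subspace stable under $L$ and $\Lambda$. ∎

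## 4. The calculi and their $*$-structures

### 4.1. Cochains

Let $T$ be the span of the $Y_\alpha$ with $\alpha\in R_J$. By Lemma 1.1, $U$ is a free right $U_J$-module on the ordered monomials in these elements. The submodules $U_{\le p}$ generated by the monomials of length at most $p$ form an algebra filtration. Consider the $U_J$-bimodules $Z=U/U_J$ and $Z_p=U_{\le p}/U_J$. We write
$$Z^{[k]}=Z\otimes_{U_J}\cdots\otimes_{U_J}Z\otimes_{U_J}\mathbb C$$
with $k$ factors $Z$, and similarly $Z_p^{[k]}$. As a vector space, $Z_1^{[k]}=T^{\otimes k}$.

The normalized relative cochains $C^k=\operatorname{Hom}_{U_J}(Z^{[k]},\mathcal A)$ form a differential graded algebra with $C^0=\mathcal B$. Its operations are the usual ones:
$$\begin{aligned}\mathrm d\varphi(x_1,\dots,x_{k+1})={}&x_1\triangleright\varphi(x_2,\dots,x_{k+1})+\sum_{i=1}^k(-1)^i\varphi(\dots,x_ix_{i+1},\dots)\\&+(-1)^{k+1}\varphi(x_1,\dots,x_k)\varepsilon(x_{k+1}),\end{aligned}$$
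$$(\varphi\psi)(x\otimes y)=\varphi(x_{(1)})\,\big(x_{(2)}\triangleright\psi(y)\big).\tag{4.1}$$
For $x=x_1\otimes\dots\otimes x_k$, we have written $x_{(1)}=x_{1(1)}\otimes\dots\otimes x_{k(1)}$ and $x_{(2)}=x_{1(2)}\cdots x_{k(2)}$.

The product is triangular. If $x,y$ are tensors of ordered monomials, then (1.3) gives
$$[\varphi\psi](x\otimes y)=c\,[\varphi](x)\,[\psi](y)+\cdots,\qquad c\in q^{\mathbb Z},\tag{4.2}$$
where in each omitted term $[\varphi]$ is evaluated on a tensor of lower degree than $x$.

We also need the dual form of this statement. Let $\{\theta_x\}$ be the basis dual to the monomial basis of $T^{\otimes k}$. If $[\varphi]=\theta_x$ and $[\psi]=\theta_y$ on the tensor powers of $T$, then
$$[\varphi\psi]=c\,\theta_x\otimes\theta_y+\sum_{x'}\theta_{x'}\otimes\chi_{x'}.\tag{4.3}$$
Here $x'$ arises from $x$ by lengthening some intervals, and $\chi_{x'}$ vanishes wherever $\psi$ does.

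### 4.2. Definition of the calculi

Multiplication induces a map $Z_1\otimes_{U_J}Z_1\to Z_2/Z_1$. Applying it to adjacent factors gives maps $\mu_1,\dots,\mu_{k-1}$ on $T^{\otimes k}$. Let $W_k$ be their common kernel.

Let $I\subset C$ consist of the cochains vanishing on the tensor powers of $T$. It is an ideal by (1.3). We define
$$\Omega_J=C/(I+\mathrm dI).$$

**Proposition 4.1.** *We have $\Omega_J^k=\operatorname{Hom}_{U_J}(W_k,\mathcal A)$. This is a covariant differential $*$-calculus over $\mathcal B$ satisfying* (C). *It is the universal calculus of its first order part.*

*Proof.* Let $\Omega_u$ be the universal differential graded algebra over $\mathcal B$. We first claim that the natural map
$$\Omega_u^k\to\operatorname{Hom}_{U_J}(Z_p^{[k]},\mathcal A)\tag{4.4}$$
is surjective. It suffices to check this on fibres. For $k=1$ it follows from the separation property in Section 2.1. For larger $k$ it follows by induction from (4.2).

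If $\varphi\in I^{k-1}$, then $\mathrm d\varphi=\sum_i(-1)^i\varphi\circ\mu_i$ on $T^{\otimes k}$. The direct sum of the targets of the $\mu_i$ embeds in $Z_2^{[k-1]}/Z_1^{[k-1]}$. By semisimplicity and (4.4), every $U_J$-map on $T^{\otimes k}$ which vanishes on $W_k$ arises in this way. Moreover $\varphi$ can be taken to come from the preimage $I_u\subset\Omega_u$ of $I$. This proves the formula for $\Omega_J^k$, and shows that $\Omega_J=\Omega_u/(I_u+\mathrm dI_u)$.

Put $\Gamma=\Omega^1_J$. The surjection $\Gamma^{\otimes_{\mathcal B}k}\to C^k/I^k$ is bijective, by induction on $k$. Indeed, by (4.3) the fibre of $C^{k-1}/I^{k-1}$ has a composition series on whose factors $\mathcal B$ acts from the right by $\varepsilon$. So the fibre of $\Gamma^{\otimes_{\mathcal B}k}$ has dimension at most $(2n)^k$. Hence $I_u$ is generated by $I_u^1$, which is the universal property.

It now suffices to define $*$ on $\Gamma$. An element of $\Omega_u^1$ is a tensor $\sum f\otimes g$ with $\sum fg=0$, and its adjoint is $-\sum g^*\otimes f^*$. For $x\in U$ we have
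$$\Big(\sum g^*(x^*\triangleright f^*)\Big)^*=\sum(S^{-1}(x)\triangleright f)g=S^{-1}(x_{(2)})\triangleright\sum f(x_{(1)}\triangleright g).$$
By (1.3), if the cochain of $\sum f\otimes g$ vanishes on all root vectors of one sign, then that of its adjoint vanishes on those of the other sign. Thus $*$ descends to $\Gamma$. It exchanges $\Gamma^{1,0}$ and $\Gamma^{0,1}$, the forms supported on the $Y^+$ and on the $Y^-$ respectively.

By Lemma 1.1(2), counting signs gives a bigrading of the $U_J$-module $W_k$. The product respects it by (1.3). By (2.2), the entries of the components $\partial P_j$ and $\bar\partial P_j$ of $\mathrm dP_j$, for $j\in J$, generate $\Gamma^{1,0}$ and $\Gamma^{0,1}$. Moreover, for $P=P_j$,
$$\partial P=(1-P)\,\mathrm dP=\mathrm dP\,P,\qquad\bar\partial P=P\,\mathrm dP=\mathrm dP\,(1-P).$$
Hence $\partial P\,\partial P=\bar\partial P\,\bar\partial P=0$. So $\mathrm d\bar\partial P=-\mathrm d\partial P=\mathrm dP\,\mathrm dP$ has type $(1,1)$, which proves (C). ∎

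For $|J|=1$ this is the Heckenberger–Kolb calculus, by the classification in [HK04]. For $J'\subset J$, the inclusion of cochains gives a morphism $\Omega_{J'}\to\Omega_J$. Its image is represented by cochains which vanish whenever an argument is some $Y_\alpha$ with $\alpha\notin R_{J'}$.

### 4.3. The fibre

The fibre $V_J=\bigoplus_kW_k^*$ is a quotient of the tensor algebra of $T^*$. It is a left module over this algebra, since $W_{k+1}\subset T\otimes W_k$. We call the images $\theta_{\alpha_1}\cdots\theta_{\alpha_k}$ of the dual basis tensors *monomials*. Fix any order on $R_J$.

**Lemma 4.2.**

1. *The ordered monomials without repetitions form a basis of $V_J$.*
2. *Any monomial equals a multiple of its ordered rearrangement plus a combination of basis monomials of higher degree. The multiple is non-zero if there are no repetitions, and is absent otherwise. For every $J'\subset J$, each term has at least as many factors in $R_{J'}$ as the original monomial.*
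3. *The coefficients in* (2) *are Laurent polynomials in $q$. At $q=1$ they are those of the exterior algebra.*
4. *The subcomplex $U\otimes_{U_J}W_\bullet$ of the relative bar complex is a resolution of $\mathbb C$.*

*Proof.* Consider the path algebra with vertices $\lambda\in\mathbb Z^N$ and, at each vertex, arrows $Y_\alpha$ for $\alpha\in R_J$, which shift $\lambda$ by their weights. Impose the relations of Lemma 1.1, keeping only the terms with two factors in $R_J$ and evaluating $U^0$ at $\lambda$. The ordered monomials span this algebra. They are independent, as one sees by acting on $(\operatorname{gr}U)\otimes_{U^0}\mathbb C_\lambda$.

We thus have a quadratic algebra with a PBW basis. By Priddy's theorem it is Koszul, and the ordered monomials without repetitions are a basis of its quadratic dual. See [PP, Chapter 4], where the proof applies unchanged to path algebras. The $W_k$ are the generating spaces of its Koszul complex at the vertex $0$, which gives (1).

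An element of $U\otimes_{U_J}T^{\otimes k}$ lies in $U\otimes_{U_J}W_k$ exactly when its bar differential lies in $U\otimes_{U_J}T^{\otimes(k-1)}$. So the spaces in (4) do form a subcomplex. Its associated graded for the length filtration is the Koszul complex, which gives (4).

The relations of $V_J$ in two adjacent positions are obtained by taking the coefficient of an ordered monomial $Y_\gamma Y_\delta$ in a product. For $\gamma\ne\delta$ they read
$$\theta_\gamma\theta_\delta+c\,\theta_\delta\theta_\gamma+\sum c_{\alpha\beta}\theta_\alpha\theta_\beta=0,\qquad c\in q^{\mathbb Z}.$$
The sum is over pairs for which $Y_\gamma Y_\delta$ occurs as a lower term when $Y_\alpha Y_\beta$ is reordered. For $\gamma=\delta$ the second term is omitted. Now (2) and (3) follow from Lemma 1.1 by downward induction on the degree. ∎

In particular $\dim V_J^{r,s}=\binom nr\binom ns$, and $V_{J'}$ embeds in $V_J$ for $J'\subset J$.

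The line $V_J^{2n}$ is a trivial $U_J$-module, and $\mathcal B$ acts on it by $\varepsilon$, by (4.3). So $\Omega_J^{2n}$ has a central coinvariant generator, which we may take to be real. The weight zero does not occur in $V^1_J$ or $V_J^{2n-1}$. Therefore (O) holds, and there are no non-zero coinvariant 1-forms.

**Lemma 4.3.** *The pairing $Q$ on $V_J$ is non-degenerate.*

*Proof.* It suffices to show that $v\Omega^1_J\ne0$ for $0\neq v\in V_J^k$ with $k<2n$. We work in the full flag manifold, given by $F=\{1,\dots,N-1\}$.

Let $\mathcal H\subset\Omega^1_F$ consist of the forms vanishing on the $Y_\alpha$ with $\alpha\notin R_J$. Comparing fibres gives $\mathcal H=\mathcal B_F\Omega^1_J$. By (1.3) it is also a right submodule. Hence $\mathcal H^*=\Omega_J^1\mathcal B_F\subset\mathcal H$, and applying $*$ gives equality.

Choose a basis monomial of least degree occurring in $v$, and a root $\beta\in R_J$ absent from it. Since $U_F=U^0$, there is $\psi\in\mathcal H$ supported on $Y_\beta$ with $[\psi]=\theta_\beta$. Then $v\psi\ne0$, by (4.3) and Lemma 4.2(2). Thus $v\Omega_J^1\mathcal B_F\neq0$. ∎

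Using the monomial basis, we regard $V_J$ as a vector space independent of $q$.

**Lemma 4.4.** *The right multiplications by the entries of $\partial P_j$ and $\bar\partial P_j$, for $j\in J$, generate $V_J$ from $[1]$. For a suitable choice of $\mathrm{vol}$, these operators and $Q$ extend continuously to $q\in(0,1]$. At $q=1$ they are those of the classical exterior algebra with its complex orientation.*

*Proof.* The first claim follows from (2.2) and (4.3). By (4.1) and Lemma 4.2(3), the matrix entries of the operators are Laurent polynomials in $q$. At $q=1$ the elements $\ell^\pm_{ab}$ act as $\delta_{ab}$, so we obtain exterior multiplication.

Near any $q_0\in(0,1]$ we can choose a basis of classes $[e_1\cdots e_k]$ of words in these entries. The set of entries is stable under $*$. So the maps $v\mapsto v\,(e_1\cdots e_k)^*$ are continuous in $q$, and so is the real line in $V_J^{2n}$. Choose a continuous generator of this line which is positive at $q=1$. ∎

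## 5. Existence of Kähler structures

### 5.1. The Kähler forms

For $P=P_j$, put $e_{ab}=\partial P_{ab}$, so that $e_{ab}^*=\bar\partial P_{ba}$. Define
$$\kappa_j=\mathrm i\sum_{a,b}q^{2a}\,e_{ab}\,e_{ab}^*\in\Omega_{\{j\}}^{1,1}.$$

**Lemma 5.1.** *The form $\kappa_j$ is real, coinvariant and closed, and*
$$\kappa_j=-\mathrm i\sum_{a,b}q^{2b}\,e_{ab}^*\,e_{ab}.\tag{5.1}$$
*If $j_1=\min J$, then each $\kappa_j$ with $j\in J$ commutes in $\Omega_J$ with all of $\Omega_{\{j_1\}}$.*

*Proof.* Reality is clear. The quantum trace $\operatorname{tr}_qA=\sum_aq^{2a}A_{aa}$ of any product of the matrices $P,\partial P,\bar\partial P$ is coinvariant, since $\sum_aq^{2a}u_{ab}u_{ac}^*=\delta_{bc}q^{2b}$.

On the Grassmannian, $K_1\cdots K_j$ acts on the part of $W_\bullet$ of bidegree $(r,s)$ by $q^{s-r}$. So there are no coinvariant forms of odd degree. Hence $\mathrm d\kappa_j=0$ and $\operatorname{tr}_q(P\,\mathrm dP)=0$. Differentiating the second equation gives (5.1).

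Let $\xi\in\Omega_J$ and $f\in\mathcal B_{\{j_1\}}$, and consider $(\xi f)(x)=\xi(x_{(1)})(x_{(2)}\triangleright f)$. Only those terms of (1.3) with $(a,c,\pm)\in R_J$ contribute. For these we have $c>j_1$, so $K_a^{-1}\ell^\pm_{cb}\in U_{\{j_1\}}$ acts on $f$ by the counit. Thus $(\xi f)(x)=\xi(x)f$.

A coinvariant form has scalar values, so $\kappa_jf=f\kappa_j$. Applying $\mathrm d$ gives the last claim. ∎

Let $E_{ab}$ and $F_{ab}$ be right multiplication by $e_{ab}$ and $e^*_{ab}$ on $V_J$. Let $D$ act on vectors of weight $\lambda$ by $\prod_aq^{2a\lambda_a}$, where $\theta_\alpha$ is given the weight of $Y_\alpha$. Distinct weights are $Q$-orthogonal, and $DE_{ab}=q^{2a-2b}E_{ab}D$. The two expressions for $\kappa_j$ therefore say that

> right multiplication by $\kappa_j$ is of positive type, in the sense of Appendix A.

**Proposition 5.2.** *If $J=\{j\}$, then $\kappa_j$ satisfies* HR *on $V_J$ for all $q\in(0,1]$.*

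*Proof.* The form is central by Lemma 5.1. At $q=1$ it is the standard positive $(1,1)$-form, for which HR is classical [Hu, Section 1.2]. Apply Proposition A.4, using Lemmas 4.3 and 4.4. ∎

### 5.2. Small fibres

Now let $J=\{j_1<j_2<\cdots\}$ have at least two elements, and put $J'=J\setminus\{j_1\}$. Classically, forgetting the smallest subspace is a fibration with fibre $\operatorname{Gr}(j_1,j_2)$.

**Proposition 5.3.** *Suppose that $\omega'=\sum_{j\in J'}t_j\kappa_j$, with all $t_j>0$, satisfies* HR *on $V_{J'}$ for all $q\in(0,1]$. Fix $q_0>0$. Then for all sufficiently small $\delta>0$, the form $\omega'+\delta^2\kappa_{j_1}$ satisfies* HR *on $V_J$ for all $q\in[q_0,1]$.*

*Proof.* Call the roots in $R_{J'}$ *horizontal*. The remaining roots of $R_J$ are those with $a\le j_1<b\le j_2$, and we call them *vertical*. Order the horizontal roots first. Let $V'=V_{J'}$, and let $V''$ be the fibre for the Grassmannian $\operatorname{Gr}(j_1,j_2)$ of $U_q(\mathfrak{gl}_{j_2})$. Write $n=n'+n''$ accordingly.

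Let $\mathcal F^p\subset V_J$ be spanned by the monomials with at least $p$ horizontal factors. Let $G^{p,l}$ be the part of $\mathcal F^p/\mathcal F^{p+1}$ in form degree $p+l$. By Lemma 4.2,
$$\dim G^{p,l}=\binom{2n'}p\binom{2n''}l.\tag{5.2}$$

Denote by $L'$ and $M$ the right multiplications by $\omega'$ and $\kappa_{j_1}$. They commute by Lemma 5.1. These forms are represented by scalar-valued cochains, so by (4.1) each operator appends a fixed tensor on the right. Therefore $L'\mathcal F^p\subset\mathcal F^{p+2}$ and $M\mathcal F^p\subset\mathcal F^p$. Let $L'_0$ and $M_0$ be the induced operators on $G$.

*The vertical direction.* Modulo monomials with a horizontal factor, the relations in the proof of Lemma 4.2 become those of $V''$. Under this identification of $V_J/\mathcal F^1$ with $V''$, the operator $M_0$ is the Lefschetz operator of Proposition 5.2.

The left action of the tensor algebra gives a surjection $(V'^{\,1})^{\otimes p}\otimes V''\to G^{p,\bullet}$ which intertwines $1\otimes M_0$ with $M_0$. Hence $M_0^{n''-l}:G^{p,l}\to G^{p,2n''-l}$ is surjective for $l\le n''$. It is bijective by (5.2).

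*The horizontal direction.* The space $G^{p,l}$ is spanned by the products $v\psi$ with $v\in V'^{\,p}$ and $\psi\in\Omega^l_{\{j_1\}}$. This follows from (4.3) by downward induction on the degree of the horizontal tensor. Indeed, lengthening a horizontal interval keeps it horizontal, and all vertical roots lie in $R_{\{j_1\}}$.

By Lemma 5.1 we have $(v\psi)\omega'=(v\omega')\psi$. The hypothesis on $\omega'$ now shows that $(L_0')^{n'-p}:G^{p,l}\to G^{2n'-p,l}$ is surjective for $p\le n'$. Again it is bijective by (5.2).

Both conclusions also hold at $q=1$, where $G$ is the tensor product of two exterior algebras.

*Conclusion.* Take the Lefschetz decomposition of $G$ for $L_0'$, and then for $M_0$. This writes $G$ as a sum of tensor products of two irreducible $\mathfrak{sl}_2$-modules, with raising operators $L'_0$ and $M_0$. Thus $L_0'+M_0$ satisfies HL for every $q\in[q_0,1]$.

Let $A_\delta$ multiply a basis monomial with $p$ horizontal factors by $\delta^p$. Then
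$$\delta^{-2}A_\delta(L'+\delta^2M)A_\delta^{-1}=L_0'+M_0+O(\delta),$$
uniformly for $q\in[q_0,1]$. So for small $\delta$, the operator $L'+\delta^2M$ satisfies HL on the whole interval. At $q=1$ it is multiplication by a positive $(1,1)$-form, and so satisfies HR. The continuity principle of Appendix A gives HR on the whole interval. ∎

### 5.3. Finishing the proof

**Theorem 5.4.** *For all $0<q<1$ and all $t_j>0$, the form $\omega=\sum_{j\in J}t_j\kappa_j$ is a positive definite Kähler form on $\Omega_J$. If instead some $t_j=0$, then $\omega^n=0$.*

*Proof.* We use induction on $|J|$, starting from Proposition 5.2. For $|J|\ge2$, fix $q$. By Proposition 5.3, the form $\omega'+\delta^2\kappa_{j_1}$ satisfies HR for some $\delta$ with $0<\delta^2<t_{j_1}$.

Multiplication by $\kappa_{j_1}$ is of positive type. Its factors $E_{ab}$ and $F_{ab}$ commute with multiplication by every $\kappa_j$, by Lemma 5.1. Proposition A.3 therefore allows us to add $(t_{j_1}-\delta^2)\kappa_{j_1}$, which gives HR for $\omega$.

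If some $t_j=0$, then $\omega$ comes from $\Omega_{J\setminus\{j\}}$, whose top degree is smaller than $2n$. ∎

Theorem 3.2 applies to all these Kähler forms. It remains to compute the cohomology and to discuss centrality.

**Proposition 5.5.** *The cohomology of $\Omega_J$ is coinvariant and has the classical Hodge numbers. The $\kappa_j$ with $j\in J$ form a basis of the closed coinvariant 2-forms.*

*Proof.* Consider the category of $U$-modules which are sums of finite-dimensional $U_J$-modules. Modules induced from $U_J$ are projective in it, so Lemma 4.2(4) gives $H^\bullet(\Omega_J)=\operatorname{Ext}^\bullet(\mathbb C,\mathcal A)$. Central characters separate the finite-dimensional simple modules. Hence only the summand $\mathbb C\subset\mathcal A$ contributes.

The parabolic BGG resolution of $\mathbb C$ exists whenever $q$ is not a root of unity [HK07]. Its $k$-th term is $\bigoplus M^+(E_w)$, summed over the minimal coset representatives $w$ of length $k$. The $E_w$ are pairwise non-isomorphic simple $U_J$-modules. Tensor this resolution with the opposite one. By (2.1) we obtain a projective resolution with summands $U\otimes_{U_J}(E_v\otimes E_w^*)$. Only those with $v=w$ map non-trivially to $\mathbb C$, and they lie in even degrees. So the Betti numbers $b_k$ are classical.

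The character of $V_J^{r,s}$ is classical. Computing the Euler characteristic on coinvariant forms therefore gives $\sum_s(-1)^sh^{r,s}=(-1)^rb_{2r}$. Thus $\sum_sh^{r,s}\ge b_{2r}$, and summing over $r$ shows that equality holds. The same argument for $\partial$ gives $\sum_rh^{r,s}=b_{2s}$. Consequently
$$\sum_{r,s}h^{r,s}(r-s)^2=\sum_{r,s}h^{r,s}\big(2r^2+2s^2-(r+s)^2\big)=4\sum_kk^2b_{2k}-\sum_k(2k)^2b_{2k}=0.$$
Hence $h^{r,s}=\delta_{rs}b_{2r}$.

There are no coinvariant 1-forms, so the space of closed coinvariant 2-forms has dimension $b_2=|J|$. A linear relation among the real forms $\kappa_j$ would identify an interior point of the orthant with a boundary point. This is impossible by Theorem 5.4. ∎

**Proposition 5.6.** *If $|J|\ge2$, no positive definite Kähler form on $\Omega_J$ is central.*

*Proof.* Suppose that $\omega$ is central. Then the right action of $\mathcal B$ on $V_J^{1,0}$ is a $*$-representation for the inner product $\mathrm iQ(v\omega^{n-1},w)$. By (4.3), the $*$-ideal $\mathcal B^+$ acts by nilpotent operators, so it acts by zero.

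However, take $c=j_1+1$ and $f=(P_{j_2})_{Nc}\in\mathcal B^+$. By (1.3) and (2.2),
$$(\theta_{(1,c,+)}\,f)(Y^+_{1N})=\langle K_1^{-1}\ell_{cN},f\rangle\ne0.\qquad∎$$

This completes the proof of the theorem in the introduction.

## Appendix A. Some identities for Lefschetz operators

### A.1. Basic facts

Let $V=\bigoplus_{0\le r,s\le n}V^{r,s}$ carry a non-degenerate sesquilinear form $Q$, linear in the first variable. We assume that it pairs $V^{r,s}$ only with $V^{n-s,n-r}$, and that $\overline{Q(\eta,\xi)}=(-1)^{|\xi|}Q(\xi,\eta)$. Let $L$ be a $Q$-symmetric operator of bidegree $(1,1)$. For $k=r+s\le n$, define a Hermitian form on $V^{r,s}$ by
$$H(\xi,\eta)=\epsilon_{r,s}\,Q(L^{n-k}\xi,\eta),\qquad\epsilon_{r,s}=\mathrm i^{\,r-s}(-1)^{k(k-1)/2}.$$
Note that
$$\epsilon_{r+1,s}=\mathrm i(-1)^k\epsilon_{r,s}=-\epsilon_{r,s+1},\qquad\epsilon_{r+1,s+1}=-\epsilon_{r,s}.\tag{A.1}$$

We say that $L$ satisfies **HL** if all the maps $L^{n-k}:V^k\to V^{2n-k}$ are bijective. Then $V$ is the direct sum of the spaces $L^jP^{r,s}$, where $P^{r,s}=V^{r,s}\cap\ker L^{n-k+1}$ is the primitive part. This decomposition is $H$-orthogonal. We say that $L$ satisfies **HR** if moreover $H$ is positive definite on every $P^{r,s}$.

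In finite dimensions we have the following *continuity principle*. If HL holds along a continuous path of data $(Q,L)$ and HR holds at one point, then HR holds throughout. Indeed, the $P^{r,s}$ vary continuously and $H$ stays non-degenerate on them.

An *adjoint pair* consists of operators $E,F$ of bidegrees $(1,0),(0,1)$ such that
$$Q(\xi,F\eta)=(-1)^{|\xi|+1}Q(E\xi,\eta).$$
The same identity then holds with $E$ and $F$ exchanged.

**Lemma A.1.** *Suppose that $L$ satisfies* HL *and commutes with an adjoint pair $(E,F)$. For primitive $\xi$ we have $E\xi=E^+\xi+LE^-\xi$ and $F\xi=F^+\xi+LF^-\xi$, with $E^\pm\xi$ and $F^\pm\xi$ primitive. For primitive $\xi,\eta$ of matching bidegrees,*
$$H(\xi,F^+\eta)=-\mathrm iH(E^-\xi,\eta),\qquad H(\xi,E^+\eta)=\mathrm iH(F^-\xi,\eta).$$

*Proof.* Let $\xi\in P^{r,s}$. Since $L^{n-k+1}$ kills $E\xi$ and $F\xi$, only their first two Lefschetz components can be non-zero. For $\eta\in P^{r,s-1}$,
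$$H(\xi,F^+\eta)=\epsilon_{r,s}Q(L^{n-k}\xi,F\eta)=(-1)^{k+1}\epsilon_{r,s}Q(L^{n-k+1}E^-\xi,\eta).$$
Now use (A.1). The second identity is proved in the same way. ∎

### A.2. The trace identity

From now on $V$ is finite-dimensional. Fix a diagonalizable operator $D$ of bidegree $(0,0)$ which commutes with $L$ and has positive eigenvalues and $Q$-orthogonal eigenspaces. We say that $M$ is *of positive type* if there are finitely many adjoint pairs $(E_\alpha,F_\alpha)$ and numbers $a_\alpha,b_\alpha>0$ with
$$M=\mathrm i\sum_\alpha a_\alpha F_\alpha E_\alpha=-\mathrm i\sum_\alpha b_\alpha E_\alpha F_\alpha,\qquad DE_\alpha=\frac{a_\alpha}{b_\alpha}E_\alpha D.$$
Such an $M$ is $Q$-symmetric.

**Lemma A.2.** *Suppose that $L$ satisfies* HR *and commutes with all $E_\alpha,F_\alpha$. For $k=r+s<n$, put*
$$\sigma(r,s)=\operatorname{Tr}_{V^{r,s}}\big(D\,(L^{n-k})^{-1}L^{n-k-1}M\big),$$
$$A(r,s)=\sum_\alpha a_\alpha\operatorname{Tr}_{P^{r,s}}\big(D\,(E_\alpha^+)^\dagger E_\alpha^+\big),\qquad B(r,s)=\sum_\alpha b_\alpha\operatorname{Tr}_{P^{r,s}}\big(D\,(F_\alpha^+)^\dagger F_\alpha^+\big),$$
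*where adjoints refer to $H$. These quantities are zero if an index is negative. Then*
$$\sigma(r,s)+\sigma(r,s-1)=A(r,s)\ge0,\qquad\sigma(r,s)+\sigma(r-1,s)=B(r,s)\geq0.$$

*Proof.* On $V^{r,s}$, put $H_M(\xi)=\epsilon_{r,s}Q(L^{n-k-1}M\xi,\xi)$. By (A.1) and the two expressions for $M$,
$$H_M(\xi)=\sum a_\alpha H(E_\alpha\xi,E_\alpha\xi)=\sum b_\alpha H(F_\alpha\xi,F_\alpha\xi).$$
Write $|\cdot|$ for the $H$-norm on primitive vectors. For primitive $\xi$, this becomes
$$H_M(\xi)=\sum a_\alpha\big(|E_\alpha^+\xi|^2-|E_\alpha^-\xi|^2\big)=\sum b_\alpha\big(|F_\alpha^+\xi|^2-|F_\alpha^-\xi|^2\big).$$

Let $\xi$ run through an orthonormal basis of $P^{r,s}$ with $D\xi=D_\xi\xi$, and set $\tau(r,s)=\sum_\xi D_\xi H_M(\xi)$. By Lemma A.1, $E^-_\alpha$ is adjoint to $F_\alpha^+$ up to a phase, and likewise $F_\alpha^-$ to $E_\alpha^+$. Moreover $a_\alpha D_\xi=b_\alpha D_\eta$ whenever a basis vector $\eta$ occurs in $E^\pm_\alpha\xi$. Therefore
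$$\tau(r,s)=A(r,s)-B(r,s-1)=B(r,s)-A(r-1,s).$$
It follows that $\tau(r,s)+\tau(r,s-1)=A(r,s)-A(r-1,s-1)$.

Computing the trace in the $H$-orthogonal basis $\{L^j\xi\}$ gives $\sigma(r,s)=\sum_{j\ge0}\tau(r-j,s-j)$. The first identity now follows by telescoping. The second follows in the same way. ∎

### A.3. Two consequences

**Proposition A.3.** *Let $L$ satisfy* HR *and let $M$ be of positive type. Suppose that all $E_\alpha,F_\alpha$ commute with both $L$ and $M$. Then $L+tM$ satisfies* HR *for all $t\ge0$.*

*Proof.* Put $L_t=L+tM$ and suppose that HL first fails at $t_0>0$. Then HR holds on $[0,t_0)$. For $k=r+s<n$ and $t<t_0$, define
$$g_{r,s}(t)=\frac1{n-k}\sum_\lambda\lambda\,\log\big|\det\big(L_t^{n-k}:V^{r,s}_\lambda\to V_\lambda^{n-s,n-r}\big)\big|.$$
Here $V_\lambda$ is the $\lambda$-eigenspace of $D$, and determinants refer to fixed bases. Set $g_{r,-1}=0$.

Since $L$ and $M$ commute, $g'_{r,s}(t)$ is the number $\sigma(r,s)$ computed for $L_t$. By Lemma A.2, the function $g_{r,s}+g_{r,s-1}$ is non-decreasing. All the logarithms in it are bounded above on $[0,t_0)$ and have positive coefficients. Hence each of them is also bounded below. So no determinant vanishes at $t_0$, a contradiction. ∎

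**Proposition A.4.** *Let all the data depend continuously on $q\in(0,1]$. Suppose that $L$ itself is of positive type and commutes with all $E_\alpha,F_\alpha$. Suppose also that these operators generate $V$ from a fixed vector $1\in V^0$. If* HR *holds at $q=1$, then it holds for all $q$.*

*Proof.* Suppose that HR holds on $(q_0,1]$, with $q_0>0$. It suffices to prove HL at $q_0$. Fix a norm $\|\cdot\|$ on $V$. For $q>q_0$, let $|\cdot|_q$ be the norm for which the spaces $L^jP^{r,s}$ are orthogonal and $|L^j\xi|_q^2=H(\xi,\xi)$ for $0\le j\le n-k$.

Apply Lemma A.2 with $M=L$. Then $\sigma(r,s)=\operatorname{Tr}_{V^{r,s}}D$ is bounded on $(q_0,1]$. So the $E_\alpha^+$ and $F_\alpha^+$ are uniformly bounded for $|\cdot|_q$. By Lemma A.1 so are the $E^-_\alpha$ and $F_\alpha^-$, and hence also the $E_\alpha$ and $F_\alpha$.

The number $|1|_q^2=Q(L^n1,1)$ is bounded. Choose words in the $E_\alpha,F_\alpha$ which produce a basis from $1$ at $q_0$. They show that $|v|_q\le C\|v\|$ for $q$ near $q_0$.

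We also have $|Q(v,w)|\le|v|_q|w|_q$. Since $Q$ is non-degenerate at $q_0$, this gives $\|v\|\le C'|v|_q$ for $q$ near $q_0$.

Finally, $L^{n-k}:V^k\to V^{2n-k}$ is an isometry for $|\cdot|_q$. It is therefore uniformly bounded below for $\|\cdot\|$, and remains bijective at $q_0$. ∎
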